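\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\Spinc}{\operatorname{Spin}^c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Sign changes and L-space graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a graph manifold is an L-space if and only if its fundamental group is not left-orderable, if and only if it has no coorientable taut foliation. The main step is a sufficient condition for a union of two manifolds along a torus to be an L-space. We reduce it to the addition of two inequalities, using only the surgery and connected sum formulas for knot Floer homology. No bordered invariants, immersed curves or torsion computations are needed.
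\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the L-space conjecture \cite{BGW,Juhasz}, which compares Heegaard Floer homology with orders and foliations. A rational homology sphere $Y$ is an \emph{L-space} if $\dim\HF(Y)=|H_1(Y)|$, where Floer homology is taken over $\F=\Z/2\Z$. A group is \emph{left-orderable} if it is non-trivial and has a total order invariant under left multiplication. A \emph{graph manifold} is a closed, connected, orientable, irreducible three-manifold whose JSJ pieces are Seifert fibered. Hanselman and Watson proved the conjecture for graph manifolds with one JSJ torus \cite[Theorem 1.1]{HW}, and the general case followed in \cite{HRRW,SR}. We give a simpler proof, which does not depend on the number of tori.

\begin{thm}\label{thm:main}
For a graph manifold $Y$, and in particular for one with a single JSJ torus, the following conditions are equivalent:
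\begin{enumerate}
\item[(i)] $Y$ is an L-space;
\item[(ii)] $\pi_1(Y)$ is not left-orderable;
\item[(iii)] $Y$ has no coorientable taut foliation.
\end{enumerate}
\end{thm}

As in \cite{HRRW}, we quote two of the three implications. That (i) implies (iii) is a theorem about all three-manifolds \cite{OS04,Bowden,KR}, and that (iii) implies (ii) is due to Boyer and Clay \cite{BC17}. The remaining implication, from (ii) to (i), is the one for which the machinery of \cite{HW} and \cite{RR} was needed. We prove it starting from the case of closed Seifert fibered spaces.

For a manifold $M$ with torus boundary, let $\N_M$ be the closure, in the circle of real slopes on $\partial M$, of the set of rational slopes whose Dehn fillings are not L-spaces. All of the Floer homology in the proof goes into the following statement.

\begin{thm}[Gluing]\label{thm:gluing}
Let $Y=M_1\cup_T M_2$ be a union of two rational homology solid tori along their common boundary $T$. If $\N_{M_1}\cap\N_{M_2}=\emptyset$ then $Y$ is an L-space.
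\end{thm}

Here is the idea. A slope outside both sets presents $Y$ as a surgery on a connected sum of two Floer simple knots. Such a knot is described by an integer-valued \emph{height function}. A surgery is an L-space when the height never drops by two along the surgery slope, and heights add under connected sum. So $Y$ is an L-space when certain integers satisfy $m_1^-(n)-m_2^+(n)\ge -1$. Applying the same criterion with a solid torus in place of one side gives $m_1^-(n)\ge nr-1$ and $m_2^+(n)\le ns+1$ for some $r>s$, and the theorem follows by subtraction.

\subsection*{Related work}
Theorem \ref{thm:gluing} is essentially one direction of the L-space gluing theorem, of which we know three proofs. Hanselman and Watson \cite{HW} develop a calculus for bordered invariants of loop type. Hanselman, Rasmussen and Watson \cite{HRW} obtain the general statement from a short geometric argument, which rests on their classification of bordered invariants by immersed curves and on a pairing theorem for those curves. The closest proof to ours is that of Rasmussen and Rasmussen \cite[Theorem 6.2]{RR}. The strategy of doing surgery on a connected sum of Floer simple knots is theirs. So is the statement of Lemma \ref{lem:simple}, and Proposition \ref{prop:drop} is a form of the surgery criterion in \cite[Section 3]{RR}; compare also \cite{Ras}. Their argument goes on to locate the endpoints of the interval of L-space slopes by means of Turaev torsion, and to compare these for the connected sum and its factors. Our contribution is the additive form of the criterion (Proposition \ref{prop:pair}) and the comparison with solid tori. These remove any need to know the endpoints, or even that the L-space slopes form an interval. We also prove Lemma \ref{lem:simple} directly, by a parity argument.

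The passage from Theorem \ref{thm:gluing} to left-orders uses ideas of Clay, Lidman and Watson \cite{CLW} and of Boyer and Clay \cite{BC24}. We include short proofs of what we need from them. We neither prove nor use the converse of Theorem \ref{thm:gluing}.

\subsection*{Structure of the paper}
Section \ref{sec:background} fixes conventions and states the results that we quote. Section \ref{sec:surgeries} introduces heights and characterizes L-space surgeries on Floer simple knots. Section \ref{sec:gluing} proves Theorem \ref{thm:gluing}. Section \ref{sec:orders} turns to left-orders and ends with the proof of Theorem \ref{thm:main}.

\section{Background and conventions}\label{sec:background}

Three-manifolds are compact, connected and oriented. A rational homology sphere is an L-space exactly when $\HF$ has dimension one in each $\Spinc$ structure. This property does not depend on orientation. It holds for lens spaces, including $S^3$, and is preserved by connected sum.

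\subsection{Slopes}
A \emph{slope} on a torus $T$ is a line in $H_1(T;\R)$. The slopes form a circle, in which the rational slopes, those spanned by primitive integral classes, are dense. We write $M(\alpha)$ for the Dehn filling of $M$ along a rational slope $\alpha$. If $M$ is a rational homology solid torus, the slope that vanishes in $H_1(M;\R)$ is its \emph{rational longitude}. The corresponding filling has $b_1>0$, so the rational longitude lies in $\N_M$.

\subsection{Knot Floer complexes}\label{sub:knots}
The reference for this material is \cite{OS11}; see \cite[Section 2]{RR} for the hat versions used here. Let $M$ be a rational homology solid torus, and let $\mu\in H_1(\partial M)$ be a primitive class other than the rational longitude. Let $K\subset M(\mu)$ be the core of the filling, oriented so that $\mu$ is its positive meridian. The set $S$ of relative $\Spinc$ structures on $M$ is a torsor over $H_1(M)$, and $S/\mu$ is the finite set $\Spinc(M(\mu))$. Fix a function $a\colon S\to\Q$ such that
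\[a(\xi+x)=a(\xi)+t\quad\text{whenever } x=t\mu \text{ in } H_1(M;\Q).\]

A Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ for $K$ gives a finitely generated free complex $C$ over $\F[U,V]$, in which a disk $\phi$ is counted with weight $U^{n_w(\phi)}V^{n_z(\phi)}$. It has the following properties.
\begin{enumerate}
\item[(K1)] $C=\bigoplus_{\xi\in S}C_\xi$ as a complex, with $VC_\xi\subset C_{\xi+\mu}$ and $UC_\xi\subset C_{\xi-\mu}$. For each orbit $\s\in S/\mu$, the summand $C(\s)=\bigoplus_{\xi\in\s}C_\xi$ has a relative Maslov grading, in which $\partial$, $U$ and $V$ have degrees $-1$, $-2$ and $0$.
\item[(K2)] Setting $U=V=0$ in $C$ gives a complex with homology $\HFK(K)$. Setting $U=0$ and $V=1$ in $C(\s)$ gives $\CF(M(\mu),\s)$.
\item[(K3)] Exchanging $\boldsymbol\alpha$ and $\boldsymbol\beta$ reverses the orientation of $M$ and replaces each $C(\s)$ by its dual over $\F[U,V]$.
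\end{enumerate}

For $\xi\in\s$ put $A_\xi=C_\xi/UVC_\xi$ and $B_\xi=C(\s)|_{U=0,V=1}$.

\begin{thm}[Surgery formula {\cite[Theorem 6.1]{OS11}}]\label{thm:cone}
Let $\lambda$ be a longitude of $K$, oriented parallel to $K$, other than the rational longitude. Let $v\colon A_\xi\to B_\xi$ be the substitution $U=0$, $V=1$. There are maps $h\colon A_\xi\to B_{\xi+\lambda}$, each the substitution $U=1$, $V=0$ followed by a homotopy equivalence, with the following property. The orbits $\xi+\Z\lambda$ correspond bijectively to the $\Spinc$ structures on $M(\lambda)$, and $\HF(M(\lambda))$ in the corresponding structure is the homology of the mapping cone $\mathbb X_\xi(\lambda)$ of
\[v+h\colon\bigoplus_{k\in\Z}A_{\xi+k\lambda}\longrightarrow\bigoplus_{k\in\Z}B_{\xi+k\lambda}.\]
\end{thm}

\begin{thm}[Connected sum formula {\cite[Theorem 5.1]{OS11}}]\label{thm:sum}
Given two knots $K_1,K_2$ as above, the torsor of relative $\Spinc$ structures for $K_1\#K_2$ is the quotient of $S_1\times S_2$ by the relation $(\xi_1+\mu,\xi_2)\sim(\xi_1,\xi_2+\mu)$. There is an isomorphism $\HFK(K_1\#K_2)\cong\HFK(K_1)\otimes\HFK(K_2)$ respecting the gradings by this torsor.
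\end{thm}

We also use the normal form for a finitely generated free graded complex over $\F[t]$, where $t$ is homogeneous of non-zero degree. Such a complex is a direct sum of copies of $\F[t]$ and of two-generator complexes $\partial x=t^ky$ with $k\ge0$.

\subsection{Orders and foliations}
The \emph{conjugates} of a left-order $<$ on a group $G$ are the left-orders $<_g$, for $g\in G$, defined by $x<_gy$ if $xg<yg$. As in \cite{BC17,HRRW}, foliations are only required to be $C^0$. We quote the following results.
\begin{enumerate}
\item[(Q1)] If the fundamental group of an irreducible three-manifold has a left-orderable quotient, then it is left-orderable \cite[Theorem 1.1]{BRW}.
\item[(Q2)] An amalgam $G_1*_PG_2$ is left-orderable if there are non-empty, conjugation-invariant sets of left-orders on $G_1$ and on $G_2$ that restrict to the same set of orders on $P$ \cite[Theorem A]{BG}.
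\item[(Q3)] A closed Seifert fibered space that is not an L-space has left-orderable fundamental group \cite[Theorem 4]{BGW}, building on \cite{BRW,LS}.
\item[(Q4)] A graph manifold with left-orderable fundamental group has a coorientable taut foliation. This is \cite[Theorem 1.2]{BC17} when $b_1=0$, and \cite[Theorem 5.5]{Gabai} otherwise.
\item[(Q5)] An L-space has no coorientable taut foliation \cite[Theorem 1.4]{OS04}. See \cite{Bowden,KR} for the $C^0$ case.
\end{enumerate}

\section{Characterizing L-space surgeries}\label{sec:surgeries}

We keep the notation of Section \ref{sub:knots}.

\subsection{Simple slopes}
Call $\mu$ a \emph{simple slope} for $M$ if $K$ is Floer simple, that is, if $C(\s)/(U,V)$ has one-dimensional homology for every $\s$.

\begin{lem}\label{lem:simple}
Every rational slope $\mu\notin\N_M$ is simple.
\end{lem}

\begin{proof}
We first show that $H_*(A_\xi)\cong\F$ for every $\xi$. Suppose that $a(\eta)$ exceeds the value of $a$ on the grading of every generator of $C$. Then $A_\eta$ has a basis of elements $V^jx$ with $j>0$, so on $A_\eta$ the map $v$ is an isomorphism and $h=0$. Likewise, if $a(\eta)$ is sufficiently negative then $h$ is a homotopy equivalence and $v=0$. Given $\xi$, add a large multiple of $\mu$ to a longitude, to obtain a longitude $\lambda$ for which $\xi+k\lambda$ is of the first kind when $k>0$ and of the second kind when $k<0$. The terms of $\mathbb X_\xi(\lambda)$ other than $A_\xi$ then cancel in pairs, so its homology is $H_*(A_\xi)$. The slope $\lambda$ can be taken arbitrarily close to $\mu$, so we may assume that $M(\lambda)$ is an L-space. The claim follows.

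Now $C_\xi$ is a finitely generated free complex over $\F[t]$, where $t=UV$, and $C_\xi/t=A_\xi$. The normal form gives $H_*(C_\xi)\cong\F[t]$. Hence $UV$ acts injectively on $H_*(C(\s))$, and so do $U$ and $V$. Each $H_*(C_\xi)$ lies in Maslov gradings of one parity, and $V$ embeds it in $H_*(C_{\xi+\mu})$. So all of $H_*(C(\s))$ lies in one parity. Put $D=C(\s)/U$. Since $U$ acts injectively, $H_*(D)=H_*(C(\s))/U$ also lies in one parity. The hypothesis is unchanged when the orientation of $M$ is reversed, so by (K3) the same is true of the dual complex $D^*$ over $\F[V]$.

Put $D$ in normal form over $\F[V]$. Setting $V=1$ gives $\CF(M(\mu),\s)$, and $M(\mu)$ is an L-space, so there is exactly one summand $\F[V]$. A summand $\partial x=V^ky$ with $k>0$ would contribute $y$ to $H_*(D)$ and $x^*$ to $H_*(D^*)$. Then $x$ and $y$ would both have the parity of the summand $\F[V]$, which is impossible. Therefore $H_*(D/V)\cong\F$.
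\end{proof}

\subsection{Heights}
Suppose that $\mu$ is simple. Then each orbit of $\mu$ in $S$ contains exactly one point of the support of $\HFK(K)$.

\begin{definition}
The \emph{height function} is the unique function $f\colon S\to\Z$ that vanishes on the support of $\HFK(K)$ and satisfies $f(\xi+\mu)=f(\xi)+1$.
\end{definition}

Let $\{\mu,\lambda\}$ be a basis of $H_1(\partial M)$, and define $\ell\in\Q$ by the equation $\lambda=\ell\mu$ in $H_1(M;\Q)$. For $n\ge1$ put
\[m^-(n)=\min_{\xi\in S}\big(f(\xi+n\lambda)-f(\xi)\big),\qquad m^+(n)=\max_{\xi\in S}\big(f(\xi+n\lambda)-f(\xi)\big).\]
The function $e=f-a$ is defined on the finite set $S/\mu$, and
\[f(\xi+n\lambda)-f(\xi)=n\ell+e(\xi+n\lambda)-e(\xi).\]
So $m^\pm(n)$ are well-defined integers, and averaging over $S/\mu$ gives
\begin{equation}\label{eq:average}
m^-(n)\le n\ell\le m^+(n).
\end{equation}

\begin{prop}\label{prop:drop}
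Suppose that $\mu$ is simple and $\ell>0$. Then $M(\lambda)$ is an L-space if and only if $m^-(n)\ge-1$ for all $n\ge1$.
\end{prop}

\begin{proof}
Fix $\xi$ and write $f_k=f(\xi+k\lambda)=k\ell+O(1)$. We claim that the summand of $\HF(M(\lambda))$ corresponding to $\xi+\Z\lambda$ has dimension equal to the number of sign changes in the sequence $(f_k)_{k\in\Z}$, zeros being ignored. Replacing $\lambda$ by $-\lambda$ only reverses the sequence, so in proving this claim we may orient $\lambda$ parallel to $K$.

Cancel the components of $\partial$ with coefficient $1$. Since $\mu$ is simple, this reduces each $C(\s)$ to a single generator $x$, of height zero. If $\eta\in\s$ has height $j$, then $A_\eta$ is spanned by $V^jx$ when $j\ge0$ and by $U^{-j}x$ when $j\le0$. Thus, on homology, all terms $A_k=A_{\xi+k\lambda}$ and $B_k=B_{\xi+k\lambda}$ of the cone are copies of $\F$, and
\[v\colon A_k\to B_k\text{ is non-zero}\iff f_k\ge0,\qquad h\colon A_k\to B_{k+1}\text{ is non-zero}\iff f_k\le0.\]
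The cone therefore splits into finite zigzags of isomorphisms, one for each pair of consecutive non-zero terms $f_j,f_k$ with $j<k$. This zigzag is
\[B_{j+1}\leftarrow A_{j+1}\to B_{j+2}\leftarrow\cdots\leftarrow A_{k-1}\to B_k,\]
extended on the left by $A_j$ if $f_j<0$, and on the right by $A_k$ if $f_k>0$. A zigzag has homology $\F$ if it has an odd number of terms, and is acyclic otherwise. The number of terms is odd exactly when $f_j$ and $f_k$ have opposite signs. This proves the claim.

Since $\ell>0$, the sequence runs from $-\infty$ to $+\infty$. It changes sign exactly once if and only if no positive term precedes a negative one. So $M(\lambda)$ fails to be an L-space if and only if $f(\xi)\ge1$ and $f(\xi+n\lambda)\le-1$ for some $\xi$ and some $n\ge1$. Adding a multiple of $\mu$ to $\xi$ shifts both heights by the same arbitrary integer, so this happens if and only if $m^-(n)\le-2$ for some $n\ge1$.
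\end{proof}

\section{Gluing results}\label{sec:gluing}

Let $Y=M_1\cup_TM_2$ be a union of rational homology solid tori, and let $\{\mu,\lambda\}$ be a basis of $H_1(T)$. We use this one basis on both sides, and mark the data of $M_i$ with the subscript $i$.

\begin{prop}\label{prop:pair}
Suppose that $\mu$ is simple for both $M_1$ and $M_2$, and that $\ell_1>\ell_2$. Then $Y$ is an L-space if and only if
\[m_1^-(n)-m_2^+(n)\ge-1\quad\text{for all }n\ge1.\]
\end{prop}

\begin{proof}
We recall why $Y$ is a surgery on $K_1\#K_2$; compare \cite[Lemma 2.7]{RR}. Let $\kappa\subset T$ be a simple closed curve of slope $\mu$, and let $X$ be its exterior in $Y$. Then $X$ consists of $M_1$ and $M_2$ glued along an annulus with core $\mu$. So $X$ is the exterior of $K_1\#K_2\subset M_1(\mu)\#M_2(\mu)$, with meridian $\mu$, and
\[H_1(X)=\big(H_1(M_1)\oplus H_1(M_2)\big)/(\mu,-\mu).\]
We have $Y=X(\Lambda)$, where $\Lambda$ is the meridian of $\kappa$, and $\{\mu,\Lambda\}$ is a basis of $H_1(\partial X)$. The annulus $\lambda\times[-1,1]$ in a collar of $T$ meets $\kappa$ once. Hence, suitably oriented, $\Lambda=(\lambda,-\lambda)$ in $H_1(X)$. In particular $\Lambda=(\ell_1-\ell_2)\mu$ in $H_1(X;\Q)$.

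By Theorem \ref{thm:sum}, $\mu$ is simple for $X$, with height function $f(\xi_1,\xi_2)=f_1(\xi_1)+f_2(\xi_2)$. Adding $n\Lambda$ changes this height by
\[\big(f_1(\xi_1+n\lambda)-f_1(\xi_1)\big)-\big(f_2(\xi_2)-f_2(\xi_2-n\lambda)\big).\]
As $\xi_1$ and $\xi_2$ vary independently, the minimum of this expression is $m_1^-(n)-m_2^+(n)$. Now apply Proposition \ref{prop:drop} to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
The sets $\N_{M_1}$ and $\N_{M_2}$ are closed, non-empty and disjoint, so they do not cover the circle. Choose a rational slope $\mu$ outside both. By Lemma \ref{lem:simple} it is simple for $M_1$ and $M_2$. Complete it to a basis $\{\mu,\lambda\}$, and label the slope of $\lambda-r\mu$ by $r\in\R$. The rational longitude of $M_i$ has label $\ell_i$, so $\ell_i\in\N_{M_i}$, and we may assume that $\ell_1>\ell_2$. The interval $[\ell_2,\ell_1]$ meets both sets, so they do not cover it either. Hence there are rational numbers
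\[\ell_2<s<r<\ell_1\]
for which $M_1(r)$ and $M_2(s)$ are L-spaces.

Write $M_1(r)=M_1\cup_TE$, where $E$ is a solid torus with meridian $r$. All other fillings of $E$ are lens spaces, so $\mu$ is simple for $E$ by Lemma \ref{lem:simple}. Also $\ell_E=r<\ell_1$. Proposition \ref{prop:pair} and \eqref{eq:average} give
\[m_1^-(n)\ge m_E^+(n)-1\ge nr-1.\]
In the same way, write $M_2(s)=E'\cup_TM_2$ with $\ell_{E'}=s>\ell_2$, to obtain
\[m_2^+(n)\le m_{E'}^-(n)+1\le ns+1.\]
Therefore $m_1^-(n)-m_2^+(n)\ge n(r-s)-2>-2$ for all $n\ge1$. The left side is an integer, so it is at least $-1$. By Proposition \ref{prop:pair}, $Y$ is an L-space.
\end{proof}

\section{L-spaces and left-orders}\label{sec:orders}

\subsection{Detected slopes}
Let $M$ have incompressible torus boundary, and put $G=\pi_1(M)$ and $P=\pi_1(\partial M)\cong\Z^2$. Every left-order on $P$ has a \emph{slope}: the unique line in $P\otimes\R$ such that all elements of $P$ strictly to one side of it are positive. An irrational slope belongs to two orders, each the reverse of the other. A rational slope, spanned by a primitive element $c$, belongs to four, obtained by choosing the positive side and the sign of $c$; see \cite[Section 2.2]{BC24}. Note that an order has the slope of $c$ as soon as some coset of $\langle c\rangle$ has constant sign, since a coset has points strictly on both sides of every other line through the origin.

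Following \cite{BC24}, say that a left-order on $G$ \emph{detects} a slope $\gamma$ if all of its conjugates restrict to orders of slope $\gamma$ on $P$. The set of orders detecting $\gamma$ is invariant under conjugation and reversal. The next lemma is due to Boyer and Clay \cite{BC24}. We use cuts in $G$ where they use an action on the line.

\begin{lem}\label{lem:detect}
The set of detected slopes is closed. If $\gamma$ is detected, then every order of slope $\gamma$ on $P$ extends to a left-order on $G$ that detects $\gamma$.
\end{lem}

\begin{proof}
Take orders detecting slopes $\gamma_k\to\gamma$. Since $G$ is countable, we may pass to a subsequence along which the sign of each element is eventually constant. The limiting signs define a left-order $<$. Two elements of $P$ strictly on the same side of $\gamma$ are on the same side of $\gamma_k$ for large $k$, so they have the same sign under each $<_g$. Thus $<$ detects $\gamma$.

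For the second statement, let $<$ detect $\gamma$. If $\gamma$ is irrational, then $<$ and its reverse suffice. Otherwise let $c\in P$ be a primitive element spanning $\gamma$. It is enough to find two orders detecting $\gamma$ that agree on $P\smallsetminus\langle c\rangle$ and give $c$ opposite signs. Put
\[I=\{x\in G: x<c^n\text{ for some }n\in\Z\}.\]
The translates $gI$ are initial segments of $G$, so they are totally ordered by inclusion. For each $\epsilon=\pm1$, define a left-order $\prec^\epsilon$ by declaring $x$ positive if
\[xI\supsetneq I,\qquad\text{or}\qquad xI=I\text{ and }x^\epsilon>1.\]
Since $cI=I$, these two orders give $c$ opposite signs. If $p\in P\smallsetminus\langle c\rangle$ and $p>1$, then $p>c^n$ for all $n$, so $p\in pI\smallsetminus I$ and $pI\supsetneq I$. Hence both orders agree with $<$ on $P\smallsetminus\langle c\rangle$.

It remains to show that each conjugate $\prec^\epsilon_g$ has slope $\gamma$ on $P$. Put $J=gI$. An element $p$ is positive for $\prec^\epsilon_g$ if $pJ\supsetneq J$, or if $pJ=J$ and $p^\epsilon>_g1$. If $P$ fixes $J$, this order on $P$ is $<_g$ or its reverse, and we are done. Otherwise there are $p\in P$ and $y\in J$ with $py\notin J$. Since $<_y$ has slope $\gamma$, there is $q\in P$ with $qc^ny>y$ for all $n$. Then $pqc^ny>py$, so $pqc^ny\notin J$, and hence $pqc^nJ\supsetneq J$. The whole coset $pq\langle c\rangle$ is positive for $\prec^\epsilon_g$, so this order has slope $\gamma$.
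\end{proof}

Say that a closed three-manifold is \emph{good} if it is an L-space or its fundamental group has a left-orderable quotient. Manifolds with $b_1>0$ are good. So is a connected sum of good manifolds: either every summand is an L-space, or the fundamental group surjects onto that of a summand with a left-orderable quotient.

\begin{prop}\label{prop:good}
Let $M_1$ and $M_2$ be irreducible rational homology solid tori with incompressible boundary. If all Dehn fillings of $M_1$ and $M_2$ are good, then so is $Y=M_1\cup_TM_2$.
\end{prop}

\begin{proof}
Write $\pi_1(Y)=G_1*_PG_2$, and suppose that this group has no left-orderable quotient. We must show that $Y$ is an L-space. Each $G_i$ surjects onto $\Z$, so it is left-orderable by (Q1).

Let $c\in P$ be a primitive element such that $M_1(c)$ is not an L-space. By hypothesis there is a surjection $\varphi\colon G_1\to Q$ onto a left-ordered group with $\varphi(c)=1$. If $\varphi(P)$ were trivial, we could extend $\varphi$ to $\pi_1(Y)$ by killing $G_2$. So $\varphi(p)\ne1$ for some $p\in P$. (This dichotomy is from the proof of \cite[Theorem 8]{CLW}.) Order $G_1$ lexicographically, using first the order on $Q$ and then a left-order on $\ker\varphi$. Under the conjugate by $g$, every element of $p\langle c\rangle$ has the sign of $\varphi(g^{-1}pg)$. So this order detects the slope of $c$. The same argument applies to $M_2$. By the first part of Lemma \ref{lem:detect}, every slope in $\N_{M_i}$ is detected by a left-order on $G_i$.

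Suppose that some slope $\gamma$ lies in $\N_{M_1}\cap\N_{M_2}$. The orders on $G_i$ detecting $\gamma$ form a non-empty, conjugation-invariant set. By the second part of Lemma \ref{lem:detect}, their restrictions to $P$ are exactly the orders of slope $\gamma$, for both values of $i$. Then $\pi_1(Y)$ is left-orderable by (Q2), contrary to assumption. So $\N_{M_1}\cap\N_{M_2}=\emptyset$, and $Y$ is an L-space by Theorem \ref{thm:gluing}.
\end{proof}

\subsection{Graph manifolds}
It is convenient to allow compressible tori in the induction.

\begin{prop}\label{prop:graph}
If a closed three-manifold $Y$ can be cut along disjoint tori into Seifert fibered pieces, then $Y$ is good.
\end{prop}

\begin{proof}
We induct on the number $n$ of pieces. We may assume that $b_1(Y)=0$, so that every torus separates $Y$ into two rational homology solid tori. The case $n=1$ is (Q3). Let $n\ge2$.

Suppose first that some piece $E$ is a solid torus, and let $M$ be the adjacent piece. If the meridian of $E$ is not a fiber of $M$, then the fibration extends over $E$, and $Y$ has a decomposition with $n-1$ pieces. Otherwise $M\cup E$ is a connected sum of lens spaces, copies of $S^1\times S^2$, and one solid torus for each of its boundary components \cite{Heil}. Then $Y$ is a connected sum of lens spaces and of Dehn fillings of the components of $Y\smallsetminus(M\cup E)$. Each such filling has at most $n-1$ pieces. In both cases $Y$ is good by induction.

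Now suppose that no piece is a solid torus. Then all pieces are irreducible and have incompressible boundary. Hence any one of the tori splits $Y$ into irreducible manifolds $M_1$ and $M_2$ with incompressible boundary. A Dehn filling of $M_i$ has at most $n$ pieces, one of which is a solid torus, so it is good by the previous paragraph or by induction. Proposition \ref{prop:good} shows that $Y$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\pi_1(Y)$ is not left-orderable. Since $Y$ is irreducible, (Q1) shows that $\pi_1(Y)$ has no left-orderable quotient. By Proposition \ref{prop:graph}, $Y$ is an L-space. Thus (ii) implies (i). Finally, (i) implies (iii) by (Q5), and (iii) implies (ii) by (Q4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} V.~V. Bludov and A.~M.~W. Glass, \emph{Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup}, Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 585--608.

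\bibitem{Bowden} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016), 1255--1296.

\bibitem{BC17} S.~Boyer and A.~Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017), 159--234.

\bibitem{BC24} S.~Boyer and A.~Clay, \emph{Order-detection of slopes on the boundaries of knot manifolds}, Groups Geom. Dyn. \textbf{18} (2024); arXiv:2206.00848.

\bibitem{BGW} S.~Boyer, C.~McA. Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem{BRW} S.~Boyer, D.~Rolfsen and B.~Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005), 243--288.

\bibitem{CLW} A.~Clay, T.~Lidman and L.~Watson, \emph{Graph manifolds, left-orderability and amalgamation}, Algebr. Geom. Topol. \textbf{13} (2013), 2347--2368. Numbering as in arXiv:1106.0486.

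\bibitem{Gabai} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{HRRW} J.~Hanselman, J.~Rasmussen, S.~D. Rasmussen and L.~Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. \textbf{156} (2020), 604--612.

\bibitem{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024), 391--498.

\bibitem{HW} J.~Hanselman and L.~Watson, \emph{A calculus for bordered Floer homology}, Geom. Topol. \textbf{27} (2023), 823--924; arXiv:1508.05445.

\bibitem{Heil} W.~Heil, \emph{Elementary surgery on Seifert fiber spaces}, Yokohama Math. J. \textbf{22} (1974), 135--139.

\bibitem{Juhasz} A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, in: New ideas in low dimensional topology, World Scientific, 2015, 237--296.

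\bibitem{KR} W.~H. Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017), 3601--3657.

\bibitem{LS} P.~Lisca and A.~I. Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three-manifolds, III}, J. Symplectic Geom. \textbf{5} (2007), 357--384.

\bibitem{OS04} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{OS11} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Ras} J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{RR} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017), 738--805. Numbering as in arXiv:1508.05900.

\bibitem{SR} S.~D. Rasmussen, \emph{L-space intervals for graph manifolds and cables}, Compos. Math. \textbf{153} (2017), 1008--1049.

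\end{thebibliography}

\end{document}
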